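\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}{Question}
\newtheorem*{theorema}{Theorem A}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\En}{\mathcal E}
\newcommand{\one}{\mathbf 1}

\title[Commutators on arbitrary manifolds]{Universal endpoint estimates for commutators related to Schr\"odinger operators on arbitrary manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schr\"odinger operator, commutator, Riesz transform, Hardy space, $BMO$, dimension-free estimate, obstacle problem}
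\subjclass[2020]{Primary: 42B20, 35J10 \quad Secondary: 42B35, 58J35}

\begin{document}

\begin{abstract}
Let $L=-\Delta+V$ be a Schr\"odinger operator on a weighted Riemannian manifold, where $V$ is nonnegative and locally integrable. We prove that the commutators of order $m$ of the Riesz transform $\nabla L^{-1/2}$ satisfy P\'erez's weak $L(\log L)^m$ inequality, with a constant that depends only on $m$. No completeness, doubling, curvature or heat kernel hypothesis is made. The only condition on the symbol $b$ is that the Poisson maximal operator be bounded on $L^2(e^{\pm\varepsilon b})$ for some $\varepsilon>0$, which for the Euclidean Laplacian means $b\in BMO$. In particular, P\'erez's theorem for the Riesz transform on $\R^d$ is dimension-free when $BMO$ is normed with Gaussian averages.

Under an additional mean oscillation condition, we also obtain a decomposition $[b,T]f=\mathfrak R+T(\mathfrak S)$ with $\mathfrak R,\mathfrak S\in L^1$ for $f$ in a Hardy space, and hence the weak type $(H^1,L^1)$ with an absolute constant. Both results apply to the Poisson maximal and square functions and to the imaginary powers of $L$.
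\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a linear operator $T$ and a function $b$, the commutators of $T$ with $b$ are
$$T_b^1f=[b,T]f=bTf-T(bf),\qquad T_b^m=[b,T_b^{m-1}],\qquad T_b^0=T.$$
If $T$ is a Calder\'on--Zygmund operator and $b\in BMO(\R^d)$, they are bounded on $L^p$ for $1<p<\infty$ by the theorem of Coifman, Rochberg and Weiss \cite{CRW}. They need not be of weak type $(1,1)$. The sharp substitute is the inequality of P\'erez \cite{Pe},
\begin{equation}\label{perez}
|\{|T_b^mf|>\lambda\}|\le C\int\frac{|f|}{\lambda}\log^m\Big(e+\frac{|f|}{\lambda}\Big).
\end{equation}
A second substitute is that $[b,T]$ maps $H^1$ into $L^{1,\infty}$.

Much work has gone into extending these facts to $L=-\Delta+V$. For $V$ in the reverse H\"older class $RH_{d/2}$, Li and Peng \cite{LP} obtained the weak type $(H^1_L,L^1)$ of $[b,\nabla L^{-1/2}]$. Ky \cite{Ky}, whose paper is our starting point, found the mechanism behind it. For a whole class of operators he showed that
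\begin{equation}\label{ky}
[b,T]f=\mathfrak R(f,b)+T(\mathfrak S(f,b)),
\end{equation}
where $\mathfrak R$ and $\mathfrak S$ map $H^1_L\times BMO$ into $L^1$ and $\mathfrak S$ is the same for all $T$. Larger classes of symbols, and inequalities like \eqref{perez}, were treated by Bongioanni, Harboure and Salinas \cite{BHS1,BHS2}. On doubling spaces, $L^p$ bounds are due to Auscher and Martell \cite{AM}, and Hardy space bounds to Bui and Duong \cite{BD} and, recently, Bui, Duong and Ky \cite{BDK}. These arguments work with balls $B$, compare $b$ with its mean $b_B$, and use the doubling property.

For the Riesz transform itself, doubling is now known to be irrelevant. Ouyang, Spector and Stockdale \cite{OSS} replaced the Calder\'on--Zygmund decomposition by an obstacle problem and obtained a dimension-free weak type $(1,1)$ bound on $\R^d$. Chen, Jiang, Li and Li \cite{CJLL} proved the same bound on every complete manifold, as conjectured by Coulhon and Duong. Further operators were treated by Ouhabaz \cite{Ou} and by Ba\~nuelos, Hormozi and Volberg \cite{BHV}. This raises two questions.

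\begin{Question}\label{q1}
Does \eqref{perez} hold for $\nabla L^{-1/2}$ on every manifold and for every $V\ge0$, with a universal constant?
\end{Question}

\begin{Question}\label{q2}
Is there a decomposition of the form \eqref{ky} in this generality?
\end{Question}

We answer both in the affirmative. Say that $b\in BMO(L)$ if the maximal operator of $e^{-t\sqrt L}$ is bounded on $L^2(e^{\pm\varepsilon b}\mu)$ for some $\varepsilon>0$, and let $\|b\|_*$ be the corresponding seminorm (Definition \ref{def-bmo}). Our main result, Theorem \ref{main}, gives for $R=(\nabla L^{-1/2},V^{1/2}L^{-1/2})$ and $\|b\|_*\le1$
\begin{equation}\label{intro-main}
\mu\{|R_b^mf|>\lambda\}\le C_m\int_M\frac{|f|}{\lambda}\log^m\Big(e+\frac{|f|}{\lambda}\Big)d\mu,
\end{equation}
{\sl where $C_m$ depends on nothing but $m$}. The space $BMO(L)$ contains the heat semigroup $BMO$ of any stochastically complete manifold, all Lipschitz functions if the bottom of the spectrum is positive, and the classes $BMO_{L,\theta}$ of \cite{BHS1} if $V\in RH_{d/2}$. To our knowledge, the independence of the dimension is new even for $L=-\Delta$ on $\R^d$ (Corollary \ref{dimfree}). Theorem \ref{decomp} answers Question \ref{q2} for symbols that also have bounded mean oscillation with respect to the Poisson kernel.

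The method of \cite{OSS} does not apply directly. It writes the bad part of $f$ as $\sqrt L\,u$, where $u$ vanishes outside a set of controlled measure, and uses that $\nabla L^{-1/2}(\sqrt L\,u)=\nabla u$ vanishes there too. A commutator has no such locality, and no $L^2$ bound is available for it at the outset. Moreover, there are no balls to provide the constants $b_B$.

The main new ingredient is a replacement for these balls (Lemma \ref{key}). For each $t>0$ we construct a regularization $\beta_t$ of $b$ at the scale $t$. We then cut $u$ along the joint level sets
$$\{|u|\approx2^j,\ |\beta_{2^j}-i|\lesssim1\},\qquad i,j\in\mathbb Z.$$
The height $2^j$ of $u$ plays the role of the radius, and the integer $i$ plays the role of $b_B$. The pieces have controlled total energy, and $b-i$ is exponentially integrable on them. The construction borrows Maz'ya's dyadic truncation of Sobolev functions, the factorization of weights of \cite{CJR}, and the classical logarithmic Caccioppoli inequality. The induction on $m$ rests on the algebraic identity used in \cite{Pe}.

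Section 2 introduces the function spaces, and Section 3 states the results. Section 4 lists operators to which they apply. In Section 5 we deduce the theorems from two key lemmas, which are proved in Section 6. Section 7 identifies the symbols and the Hardy space in concrete cases.

In Sections 2--6, the letter $C$ stands for a constant that depends at most on the order $m$ and the exponents $p,q$. It never depends on the manifold, its dimension, the measure or the potential. Scalar functions are real-valued, integrals without a stated measure are taken with respect to $\mu$, and pointwise relations hold almost everywhere.

\section{Some preliminaries and notations}

Let $M$ be a connected Riemannian manifold, not necessarily complete. Let $\mu$ be a measure with a smooth positive density, $\Delta$ the associated weighted Laplacian, and $0\le V\in L^1_{\rm loc}(M)$. Put
$$Du=(\nabla u,V^{1/2}u),\qquad \En_t(u)=\|u\|_2^2+t^2\|Du\|_2^2,$$
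and let $\F$ be the closure of $C_c^\infty(M)$ for $\En_1$. The operator $L=-\Delta+V$ is the one defined by the Dirichlet form $\|Du\|_2^2$ on $\F$. We write
$$A=L^{1/2},\qquad P_t=e^{-tA},\qquad G_t=(1+t^2L)^{-1}.$$
Thus $A$ has domain $\F$, and $\|Au\|_2=\|Du\|_2$.

We use the following standard facts (see \cite{Da}). The space $\F\cap L^\infty$ is an algebra, and $\F$ is stable under composition with Lipschitz functions vanishing at $0$. The product and chain rules hold, and $Du=0$ on $\{u=0\}$. The operators $e^{-rL}$ have symmetric kernels, satisfy $0\le e^{-rL}\le e^{r\Delta}$, and are contractions on every $L^p$. We denote by $\Pi$ the orthogonal projection onto $\ker L$. Either $\Pi=0$, or $\mu(M)<\infty$ and $\Pi f$ is the mean of $f$.

The subordination formula reads
\begin{equation}\label{sub}
P_t=\int_0^\infty k_t(r)e^{-rL}dr,\qquad k_t(r)=\frac{t}{2\sqrt\pi}\,r^{-3/2}e^{-t^2/4r}.
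\end{equation}
It shows that for $v\ge0$,
\begin{equation}\label{J}
\frac{P_tv}{t}\ \uparrow\ \J v:=\frac1{2\sqrt\pi}\int_0^\infty e^{-rL}v\,\frac{dr}{r^{3/2}}\qquad\text{as }t\downarrow0.
\end{equation}
Since $(u-P_tu)/t\to Au$ in $L^2$ for $u\in\F$, it follows that
\begin{equation}\label{zero}
|Au|\le\J|u|=-A|u|\qquad\text{on }\{u=0\}.
\end{equation}

Let $\M f=\sup_{t>0}P_t|f|$. From $\int_0^1sk_s(r)ds\ge c\min(1,r^{-3/2})\ge ce^{-r}$ and scaling,
\begin{equation}\label{res}
G_tv\le\frac C{t^2}\int_0^tsP_sv\,ds\le C\M v\qquad(v\ge0).
\end{equation}
The function $k_t$ has the decreasing majorant $C\min(t^{-2},tr^{-3/2})$, so
\begin{equation}\label{erg}
\M f\le C\sup_{s>0}\frac1s\int_0^se^{-rL}|f|\,dr.
\end{equation}
By the Hopf--Dunford--Schwartz theorem (see \cite{St}), $\|\M f\|_2\le\kappa\|f\|_2$ with an absolute constant $\kappa\geq 1$, which we fix.

\begin{Definition}\label{def-bmo}
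For a measurable function $b$, set $\M_bf=e^b\M(e^{-b}f)$. We say that $b\in BMO(L)$ if
$$\|b\|_*:=\inf\big\{\lambda>0:\ \|\M_{\pm b/\lambda}\|_{L^2\to L^2}\le2\kappa\text{ for both signs}\big\}<\infty.$$
We also put
$$\|b\|_P:=\operatorname*{ess\,sup}_{x\in M}\ \sup_{t>0}\ \inf_{c\in\R}\big(P_t(|b-c|^3)(x)\big)^{1/3}.$$
\end{Definition}

This space should not be confused with the dual $BMO_L$ of $H^1_L$. For $L=-\Delta$ on $\R^d$, it equals $BMO(\R^d)$ by the theorems of Muckenhoupt and John--Nirenberg.

\begin{Remark}\label{trunc}
i) H\"older's inequality gives $\M_{\theta b+(1-\theta)b'}f\le(\M_bf)^\theta(\M_{b'}f)^{1-\theta}$ for $0<\theta<1$. Hence $\|\cdot\|_*$ is a seminorm, and any bound $\|\M_{\pm b}\|_{L^2\to L^2}\le K$ implies a bound for $\|b\|_*$ in terms of $K$. If $\|b\|_*\le1$, then $\|\M_{\pm b}\|_{L^2\to L^2}\le2\kappa$ by Fatou's lemma.

ii) Let $b_n=\max(-n,\min(b,n))$. Comparing kernels, we get $\M_{\pm b_n/\lambda}\le\M_{b/\lambda}+\M_{-b/\lambda}$. Thus $\|b_n\|_*\le2\|b\|_*$ by i). Clearly $\|b_n\|_P\le\|b\|_P$.
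\end{Remark}

Our atoms are attached to arbitrary sets of finite measure.

\begin{Definition}
An atom is a function $a=Au$, where $u\in\F$, $\mu\{u\ne0\}<\infty$ and $\|Du\|_2^2\,\mu\{u\ne0\}\le1$. The space $H^1(L)$ consists of the sums $f=\sum_k\lambda_ka_k$ of multiples of atoms with $\sum_k|\lambda_k|<\infty$. Its norm is the infimum of $\sum_k|\lambda_k|$.
\end{Definition}

Atoms satisfy $\|a\|_1\le C$ (Remark \ref{atoms}), so these series converge in $L^1$. On $\R^d$, the space $H^1(L)$ contains the usual space $H^1_L$ (Proposition \ref{hardy}).

\section{Statement of the results}

Let $\T_L$ be the class of linear operators $T:L^2(M)\to L^2(M;\mathcal X)$, where $(\mathcal X,|\cdot|)$ is any separable Banach space, such that for some $K$
\begin{equation}\label{class}
\|Tf\|_2\le K\|f\|_2\quad(f\in L^2),\qquad |TAu|\le K\J|u|\ \text{ on }\{u=0\}\quad(u\in\F).
\end{equation}
The least such $K$ is denoted by $\|T\|_\T$. This class takes the place of the class $\mathcal K_L$ of \cite{Ky}. A closely related condition is used in \cite[Theorem 3.4]{BHV} to prove weak type $(1,1)$ bounds.

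\subsection{The weak $L(\log L)^m$ estimate}

For integers $m\ge0$ and $1\le p<2$, put
$$\Phi_m(s)=s\log^m(e+s),\qquad\Psi_{m,p}(s)=\begin{cases}s^p,&0\le s\le1,\\ \Phi_m(s),&s>1.\end{cases}$$

\begin{Theorem}\label{main}
Let $m\ge0$ and $1\le p<2$. There is a constant $C_{m,p}$, depending only on $m$ and $p$, with the following property. If $\|T\|_\T\le1$ and $\|b\|_*\le1$, then
$$\mu\{|T_b^mf|>\lambda\}\le C_{m,p}\int\Psi_{m,p}\Big(\frac{|f|}\lambda\Big)$$
for all $\lambda>0$ and all $f$ with $(1+|b|^m)f\in L^2$.
\end{Theorem}

Since $\Psi_{m,1}\le\Phi_m$, this contains \eqref{intro-main}. The power of the logarithm is optimal, as one sees from the Hilbert transform with $b=\log|x|$ and $f=\one_{[0,1]}$. The case $m=0$ shows that each $T\in\T_L$ extends continuously from $L^1$ into $L^{1,\infty}$. We use the same letter for the extension.

\begin{Corollary}
Under the same hypotheses, $T_b^m$ is bounded on $L^p$ for $1<p<2$, with a bound depending only on $m$ and $p$. For $p\le3/2$ its norm is at most $C_m(p-1)^{-m-1}$.
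\end{Corollary}

Indeed, take $q=\max(7/4,1+p/2)$ and integrate Theorem \ref{main} in $\lambda$. This gives $\|T_b^mf\|_p^p\le pC_{m,q}\|f\|_p^p\int_0^\infty\Psi_{m,q}(s)s^{-p-1}ds$.

\subsection{The decomposition theorem}

For the truncations $b_n$ of Remark \ref{trunc}, the commutator $[b_n,T]f$ is defined for every $f\in L^1$.

\begin{Theorem}\label{decomp}
Suppose that $\|b\|_*\le1$ and $\|b\|_P\le1$, and let $f\in H^1(L)$. There is a function $\mathfrak S\in L^1$, depending only on $f$ and $b$, with the following property. For every $T$ with $\|T\|_\T\le1$, the limit $[b,T]f:=\lim_n[b_n,T]f$ exists in $L^{1,\infty}$, and
$$[b,T]f=\mathfrak R_T+T(\mathfrak S),\qquad\|\mathfrak R_T\|_1+\|\mathfrak S\|_1\le C\|f\|_{H^1(L)},$$
where $C$ is an absolute constant.
\end{Theorem}

Consequently, $[b,T]$ maps $H^1(L)$ into $L^{1,\infty}$ with an absolute bound, and $[b,T]f$ is integrable exactly when $T(\mathfrak S)$ is. The limit equals $bTf-T(bf)$ whenever $bf\in L^1$.

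\begin{Remark}
Unlike those of \cite{Ky}, our $\mathfrak R_T$ and $\mathfrak S$ come from a nonlinear construction, and we do not claim that they are bilinear in $(f,b)$. We do not know whether the hypothesis on $\|b\|_P$ can be dropped.
\end{Remark}

\section{Some fundamental operators and the class $\T_L$}

By \eqref{zero}, the identity belongs to $\T_L$, with $\|\mathrm{Id}\|_\T=1$.

\subsection{The Riesz transform}

The Riesz transform $R=DL^{-1/2}$ is the contraction defined on $L^2$ by $R(Au)=Du$ and $R\Pi=0$. By means of a measurable orthonormal frame, we regard it as taking values in a Euclidean space. Since $Du=0$ on $\{u=0\}$, we obtain:

\begin{Proposition}
The Riesz transform belongs to $\T_L$, and $\|R\|_\T\le1$.
\end{Proposition}

\subsection{Maximal functions, square functions and multipliers}

\begin{Proposition}
The following operators satisfy $\|T\|_\T\le C$:

i) $Tf=(P_tf)_{t}$, with $\mathcal X=C[0,\infty]$;

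ii) $Tf=(t\partial_tP_tf)_{t}$, with $\mathcal X=L^2((0,\infty),dt/t)$;

iii) $T=\int_0^\infty\varphi(t)AP_t\,dt$, where $\varphi$ is complex-valued and $|\varphi|\le1$.
\end{Proposition}

\begin{proof}
The $L^2$ bounds follow from Stein's maximal and convergence theorem \cite{St} in case i), and from the spectral theorem in the other cases. By \eqref{sub}, $|\partial_tk_t(r)|\le Cr^{-3/2}$ and $\partial_t^2k_t(r)=r^{-2}\psi(t/\sqrt r)$ for a fixed Schwartz function $\psi$. Hence
$$\int_0^\infty|\partial_t^2k_t(r)|\,dt+\Big(\int_0^\infty|t\partial_t^2k_t(r)|^2\frac{dt}t\Big)^{1/2}\le Cr^{-3/2}.$$
We have $P_tAu=-\partial_tP_tu$ and $AP_tAu=\partial_t^2P_tu$. Minkowski's inequality now gives $|TAu|\le C\J|u|$ in all three cases.
\end{proof}

In cases i) and ii), $|T_b^mf|$ is the usual sublinear commutator of the Poisson maximal function or square function. Case iii) covers the imaginary powers, since $\varphi(t)=t^{-2i\gamma}$ gives $T=\Gamma(1-2i\gamma)L^{i\gamma}$.

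\section{Proof of the main results}

We need two key lemmas, whose proofs are postponed to Section 6. For $u\in\F$, put
$$\sigma(u)=\mu\{u\ne0\}+\|Du\|_2^2.$$
The first lemma is the obstacle decomposition, taken at all dyadic heights at once.

\begin{Lemma}\label{obst}
Let $0\le f\in L^1\cap L^\infty$ and $\delta>0$. Set
$$f_\delta=A(A+\delta)^{-1}f,\qquad N_\ell=2^{-\ell}\int(f-2^{\ell-1})_+\quad(\ell\in\mathbb Z).$$
There are functions $u_\ell\in\F$ such that $u_\ell\ge u_{\ell+1}\ge0$, $u_\ell=0$ for large $\ell$, and:

i) $\|f_\delta-Au_\ell\|_2^2\le2^\ell\|f\|_1$;

ii) the sets $\Omega_\ell=\{u_\ell>0\}$ and the functions $w_\ell=2^{-\ell}(u_\ell-u_{\ell+1})$ satisfy $\mu(\Omega_\ell)\le2N_\ell$ and $\sigma(w_\ell)\le8N_\ell$;

iii) $\gamma_\ell=2^{-\ell}\one_{\Omega_\ell^c}\J u_\ell$ satisfies $\gamma_\ell\le1$ and $\|\gamma_\ell\|_1\le N_\ell$.
\end{Lemma}

Note that $f_\delta\to f-\Pi f$ in $L^2$ as $\delta\to0$. The second lemma adapts a function of $\F$ to the symbol.

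\begin{Lemma}\label{key}
Let $\|b\|_*\le1$, and let $u\in\F$ with $\sigma(u)<\infty$. There are countably many functions $u_\alpha\in\F$ and integers $c_\alpha$ such that the following hold for every $T$ with $\|T\|_\T\le1$.

i) $u=\sum_\alpha u_\alpha$ unconditionally in $\F$, $|u|=\sum_\alpha|u_\alpha|$, and $\sum_\alpha\sigma(u_\alpha)\le C\sigma(u)$. If $b$ is bounded, the $c_\alpha$ take finitely many values.

ii) For $1<q<2$ there is $\varepsilon>0$, depending only on $q$, such that
\begin{equation}\label{keyq}
\Big\|\sum_\alpha e^{\varepsilon|b-c_\alpha|}|TAu_\alpha|\Big\|_q^q\le C\sigma(u).
\end{equation}
For $q=1$, this holds with $\varepsilon=0$.

iii) If also $\|b\|_P\le1$, then $\sum_\alpha\|(1+|b-c_\alpha|)TAu_\alpha\|_1\le C\sigma(u)$.
\end{Lemma}

\begin{Remark}\label{atoms}
Let $a=Au$ be a nonzero atom and $w=\mu\{u\ne0\}\,u$. Then $\sigma(w)\le2\mu\{u\ne0\}$, so $a=\eta Aw$ with $0<\eta\,\sigma(w)\le2$. Lemma \ref{key} with $b=0$, $T=\mathrm{Id}$ and $q=1$ gives $\|a\|_1\le C$. In the other direction, $\|Aw\|_{H^1(L)}\le\sigma(w)$ for every $w\in\F$.
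\end{Remark}

\subsection{Proof of Theorem \ref{main}}

{\sl Step 1: reductions.} By homogeneity we take $\lambda=1$. The functions $\Psi_{m,p}$ are increasing and satisfy $\Psi_{m,p}(2s)\le C\Psi_{m,p}(s)$. We may therefore multiply $b$ by a fixed constant, and split $f$ or $T_b^mf$ into a bounded number of pieces. By Fatou's lemma, a bound for $\mu\{|F|>1\}$ is preserved under almost everywhere limits and under $L^2$ limits of $F$.

If $(1+|b|^m)f\in L^2$, then $b_n^kf\to b^kf$ in $L^2$ for $k\le m$. So a subsequence of $T_{b_n}^mf$ tends to $T_b^mf$ almost everywhere. By Remark \ref{trunc}, we may thus assume that $b$ is bounded. Then $T_b^m$ is bounded on $L^2$, and the estimate for all $f\in L^2$ follows from the estimate for $0\le f\in L^1\cap L^\infty$. We argue by induction on $m$, for all $p\in[1,2)$ simultaneously.

{\sl Step 2: the case $m=0$.} Here we follow \cite{OSS,CJLL,BHV}. Outside $\Omega_0$, \eqref{class} gives $|Tf_\delta|\le|T(f_\delta-Au_0)|+\gamma_0$. By Lemma \ref{obst} and Chebyshev's inequality, $\mu\{|Tf_\delta|>1\}\le C\|f\|_1$. If $\Pi\ne0$, we also have $\|T\Pi f\|_1\le\mu(M)^{1/2}\|\Pi f\|_2\le\|f\|_1$. Letting $\delta\to0$, we see that $T$ is of weak type $(1,1)$. Splitting $f$ at height $1$ and using the $L^2$ bound, we obtain
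$$\mu\{|Tf|>1\}\le C\int\min(f,f^2)\le C\int\Psi_{0,p}(f).$$

From now on $m\ge1$, the theorem is known for all smaller orders, and
$$\Lambda:=\int\Psi_{m,p}(f).$$

{\sl Step 3: the kernel of $L$.} Suppose that $\Pi\ne0$. Since $\Pi|h|\le\M h$, the rank one operator $e^b\Pi e^{-b}$ has norm at most $2\kappa$. This means that $\Pi(e^{2b})\Pi(e^{-2b})\le4\kappa^2$. With $c=\Pi b$, Jensen's inequality gives $\Pi(e^{2|b-c|})\le8\kappa^2$.

Expand $T_b^m1=T_{b-c}^m1$ by the binomial formula. H\"older's inequality and the $L^2$ bound for $T$ give $\|T_b^m1\|_r^r\le C\mu(M)$ for $r=1$ and $r=p$. Hence $\|T_b^m\Pi h\|_r\le C\|h\|_r$ for these $r$. Splitting $f$ at height $1$, we get $\mu\{|T_b^m\Pi f|>1\}\le C\Lambda$.

By Lemma \ref{obst} i), $f-\Pi f$ is an $L^2$ limit of functions $Au_{\ell_0}$. It remains to show that
\begin{equation}\label{goal}
\mu\{|T_b^m(Au_{\ell_0})|>1\}\le C\Lambda
\end{equation}
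uniformly in $\delta>0$ and $\ell_0\in\mathbb Z$. We shall use three immediate consequences of the definition of $N_\ell$:
\begin{equation}\label{N}
\begin{gathered}
N_\ell\le C2^{-\ell p}\Lambda\quad(\ell\le0),\qquad N_\ell\le2^{n-\ell}N_n\quad(\ell\ge n),\\
\sum_{n\ge0}(1+n)^{m-1}2^nN_n\le C\Lambda.
\end{gathered}
\end{equation}

{\sl Step 4: lowering the order.} Let $q=1+p/2$, so that $p<q<2$. Apply Lemma \ref{key} to each $w_\ell$, obtaining $w_{\ell\alpha}\ge0$ and $c_{\ell\alpha}$. Put
$$a_{\ell\alpha}=|Aw_{\ell\alpha}|+|TAw_{\ell\alpha}|,\qquad Y_\ell=\sum_\alpha e^{\varepsilon|b-c_{\ell\alpha}|}a_{\ell\alpha},$$
$$Z_j=\sum_{\ell\in\mathbb Z}2^\ell\sum_\alpha|b-c_{\ell\alpha}|^ja_{\ell\alpha}\qquad(1\le j\le m).$$
By \eqref{keyq} and \eqref{class}, applied to $T$ and to the identity,
\begin{equation}\label{Y}
\|Y_\ell\|_q^q\le CN_\ell,\qquad\sum_\alpha a_{\ell\alpha}\le2\J w_\ell\ \text{ on }\Omega_\ell^c.
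\end{equation}

For $h\in L^2$ and $c\in\R$, the binomial formula yields
$$T_b^mh=(b-c)^mTh-\sum_{k=0}^{m-1}\binom mkT_b^k\big((b-c)^{m-k}h\big).$$
We apply this to each term of $Au_{\ell_0}=\sum_{\ell\ge\ell_0}\sum_\alpha2^\ell Aw_{\ell\alpha}$, with $c=c_{\ell\alpha}$. All the resulting series converge in $L^2$, because $b$ is bounded and only finitely many values of $\ell$ and $c_{\ell\alpha}$ occur. We obtain
$$|T_b^m(Au_{\ell_0})|\le Z_m+\sum_{k=0}^{m-1}\binom mk|T_b^kh_k|,\qquad h_k\in L^2,\quad|h_k|\le Z_{m-k}.$$
By Chebyshev's inequality and the induction hypothesis with exponent $q$, \eqref{goal} will follow from
\begin{equation}\label{goal2}
\int\Psi_{k,q}(Z_j)\le C\Lambda\qquad(j\ge1,\ k\ge0,\ j+k=m).
\end{equation}

{\sl Step 5: a pointwise bound for $Z_j$.} We have no $L^1$ bound for $Y_\ell$ outside $\Omega_\ell$, and the nesting of the sets $\Omega_\ell$ is used to make up for this. Define
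$$Z=\sum_{\ell<0}2^\ell Y_\ell+\sum_{\ell\ge0}Y_\ell,\qquad z_n=\gamma_n+\one_{\Omega_n}\sum_{\ell\ge n}Y_\ell\quad(n\ge0).$$
From \eqref{N}, \eqref{Y}, Lemma \ref{obst} and H\"older's inequality on $\Omega_n$, we get
\begin{equation}\label{Z}
\|Z\|_q^q\le C\Lambda,\qquad\int(z_n+z_n^q)\le CN_n.
\end{equation}
The first bound uses $\sum_{\ell<0}2^{\ell(1-p/q)}<\infty$. We claim that
\begin{equation}\label{point}
Z_j\le CZ+C\sum_{n\ge0}(1+n)^{j-1}2^nz_n.
\end{equation}

The terms of $Z_j$ with $\ell<0$ add up to at most $CZ$. Fix a point $x$, and let $\nu$ be the least $n\ge0$ with $x\notin\Omega_n$. If $0\le\ell<\nu$, we bound the $\ell$-th term of $Z_j(x)$ by $C2^\ell Y_\ell(x)$. If $\ell\ge\nu$, we use
$$s^j\le C(i^j+2^{-i}e^{\varepsilon s})\qquad(s\ge0,\ i\ge1),$$
which follows by distinguishing the cases $\varepsilon s\le2i$ and $\varepsilon s>2i$. With $i=\ell-\nu+1$, this and \eqref{Y} bound the $\ell$-th term by $Ci^j2^\ell\J w_\ell+C2^\nu Y_\ell$. At $x$, the terms with $\ell\ge0$ thus add up to at most
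\begin{equation}\label{two}
C\sum_{\ell\ge\nu}(\ell-\nu+1)^j2^\ell\J w_\ell+C\sum_{\ell\ge0}2^{\min(\ell,\nu)}Y_\ell.
\end{equation}

Now $(\ell-\nu+1)^j\le j\sum_{n=\nu}^\ell(1+n)^{j-1}$, and for $n\ge\nu$ we have
$$\sum_{\ell\ge n}2^\ell\J w_\ell(x)=\J u_n(x)=2^n\gamma_n(x).$$
So the first sum in \eqref{two} is at most $j\sum_{n\geq 0}(1+n)^{j-1}2^n\gamma_n$. If $\nu=0$, the second sum is at most $Z$. If $\nu\ge1$, associate with each $\ell\geq 0$ the index $n=\min(\ell,\nu-1)$. Then $x\in\Omega_n$, $n\le\ell$ and $2^{\min(\ell,\nu)}\le2^{n+1}$, so the second sum is at most $2\sum_{n\geq 0}2^nz_n$. This proves \eqref{point}.

{\sl Step 6: conclusion.} Put $y_n=(1+n)^{j-1}2^nz_n$. As $\Phi_k$ is convex,
\begin{align*}
\Phi_k\Big(\sum_{n\ge0}y_n\Big)&\le\sum_{n\ge0}2^{-n-1}\Phi_k(2^{n+1}y_n)=\sum_{n\ge0}y_n\log^k(e+2^{n+1}y_n)\\
&\le C\sum_{n\ge0}(1+n)^{m-1}2^n(z_n+z_n^q).
\end{align*}
We have $\Psi_{k,q}(s)\le Cs^q$ and $\Psi_{k,q}\le\Phi_k$. Hence \eqref{point}, \eqref{Z} and \eqref{N} give
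$$\int\Psi_{k,q}(Z_j)\le C\|Z\|_q^q+C\sum_{n\ge0}(1+n)^{m-1}2^nN_n\le C\Lambda.$$
This is \eqref{goal2}, and the theorem is proved. \qed

\subsection{Proof of Theorem \ref{decomp}}

Choose an almost optimal atomic decomposition of $f$. Write each atom as in Remark \ref{atoms}, and apply Lemma \ref{key} to it. After relabelling, we obtain functions $f_k$ and constants $c_k$, independent of $T$, such that $f=\sum_kf_k$ in $H^1(L)$ and
$$\sum_k\Big(\|f_k\|_{H^1(L)}+\big\|(1+|b-c_k|)(|f_k|+|Tf_k|)\big\|_1\Big)\le C\|f\|_{H^1(L)}.$$
The series
$$\mathfrak S=-\sum_k(b-c_k)f_k,\qquad\mathfrak R_T=\sum_k(b-c_k)Tf_k$$
therefore converge in $L^1$ and satisfy the stated bound. Let $f^N=\sum_{k\le N}f_k$. The functions $bf^N$ and $bTf^N$ are integrable. Since $T$ is of weak type $(1,1)$,
\begin{equation}\label{partial}
bTf^N-T(bf^N)\longrightarrow\mathfrak R_T+T(\mathfrak S)\quad\text{in }L^{1,\infty}.
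\end{equation}

If $b$ is bounded, $[b,T]$ is continuous from $L^1$ into $L^{1,\infty}$, and \eqref{partial} proves the theorem. In general, this case applied to $b_n/2$ shows that the operators $[b_n,T]:H^1(L)\to L^{1,\infty}$ are bounded uniformly in $n$. For fixed $N$, dominated convergence gives $[b_n,T]f^N\to bTf^N-T(bf^N)$ in $L^{1,\infty}$. Since $f^N\to f$ in $H^1(L)$, these two facts and \eqref{partial} imply that $[b_n,T]f\to\mathfrak R_T+T(\mathfrak S)$. \qed

\section{Proof of the key lemmas}

\subsection{The obstacle decomposition}

The following is a special case of a theorem of Br\'ezis and Strauss \cite[Theorem 1]{BS}. It is proved in this form in \cite[Theorem 2.1]{BHV}, for the generator of any positive contraction semigroup that is strongly continuous on $L^1$ and $L^2$.

\begin{theorema}
Let $0\le f\in L^1\cap L^2$ and $\lambda,\delta>0$. Then $f=g+(A+\delta)u$, where
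$$0\le u\in\F,\qquad0\le g\le\lambda,\qquad g=\lambda\text{ on }\{u>0\},\qquad\|g\|_1\le\|f\|_1.$$
\end{theorema}

\begin{proof}[\bf Proof of Lemma \ref{obst}]
Let $u_\ell,g_\ell$ be given by Theorem A with $\lambda=2^\ell$. Then $f_\delta-Au_\ell=A(A+\delta)^{-1}g_\ell$, which gives i).

Let $v=u_{\ell+1}-u_\ell$. On $\{v>0\}$ we have $(A+\delta)v=g_\ell-2^{\ell+1}\le0$. Also $\langle Av,v_+\rangle\ge0$, because $\langle P_tv,v_+\rangle\le\|v_+\|_2^2$. Hence $\delta\|v_+\|_2^2\le0$, that is, $u_{\ell+1}\le u_\ell$.

By \eqref{zero}, $g_\ell=f+\J u_\ell$ on $\Omega_\ell^c$. It follows that both $g_\ell$ and $g_{\ell+1}$ dominate $\hat f=\min(f,2^{\ell-1})$ on all of $M$. As their integrals are at most $\int f$,
$$\|g_\ell-\hat f\|_1\le2^\ell N_\ell,\qquad\|g_{\ell+1}-\hat f\|_1\le2^\ell N_\ell.$$
On $\Omega_\ell$ we have $g_\ell-\hat f\ge2^{\ell-1}$, so $\mu(\Omega_\ell)\le2N_\ell$. In particular, $u_\ell=0$ for large $\ell$. On $\Omega_\ell^c$ we have $\J u_\ell\le g_\ell-\hat f\le2^\ell$, which gives iii). Finally,
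$$\|Dw_\ell\|_2^2\le\|(A+\delta)w_\ell\|_2^2=4^{-\ell}\|g_{\ell+1}-g_\ell\|_2^2\le4^{-\ell}\cdot2^{\ell+1}\cdot2^{\ell+1}N_\ell.$$
Since $w_\ell=0$ on $\Omega_\ell^c$, this completes the proof of ii).
\end{proof}

\subsection{Regularization of the symbol}

We begin with the logarithmic Caccioppoli inequality.

\begin{Lemma}\label{cacc}
Let $t,\eta>0$, $0\le w\in L^2$ and $F=G_tw+\eta$. Then for all $\chi\in\F\cap L^\infty$,
$$\int\Big(\frac wF+\frac{t^2|\nabla F|^2}{2F^2}\Big)\chi^2\le2\En_t(\chi).$$
\end{Lemma}

\begin{proof}
Test the equation $(1+t^2L)G_tw=w$ with $\chi^2/F\in\F$. This gives
$$\int\Big(\frac wF+\frac{t^2|\nabla F|^2}{F^2}\Big)\chi^2=\int(1+t^2V)\frac{G_tw}F\chi^2+2t^2\int\frac{\chi\nabla\chi\cdot\nabla F}F.$$
Now use $G_tw\le F$ and $2|\chi\nabla\chi\cdot\nabla F|/F\le2|\nabla\chi|^2+\chi^2|\nabla F|^2/(2F^2)$.
\end{proof}

\begin{Lemma}\label{beta}
Let $\|b\|_*\le1$ and $t>0$. There is a measurable function $\beta_t$, with $|\beta_t|\le\|b\|_\infty$ if $b$ is bounded, that has the following property. If $\chi\in\F\cap L^\infty$ and $\zeta:\R\to[0,1]$ is $1$-Lipschitz and supported in $[-2,2]$, then $\chi\zeta(\beta_t-i)\in\F$ for all $i\in\mathbb Z$, and
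$$\int e^{2|b-\beta_t|}\chi^2+\sum_{i\in\mathbb Z}\En_t\big(\chi\zeta(\beta_t-i)\big)\le C\En_t(\chi).$$
\end{Lemma}

\begin{proof}
We use the iteration of \cite{CJR}. The sublinear operator $\mathcal N=\M_b+\M_{-b}$ has norm at most $4\kappa$ on $L^2$. Choose a strictly positive $\phi_0\in L^2$ and set $\phi=\sum_{k\ge0}(8\kappa)^{-k}\mathcal N^k\phi_0$. Then $0<\phi\in L^2$ and $\mathcal N\phi\le8\kappa\phi$. Thus $w_\pm=e^{\pm b}\phi$ satisfy $\M w_\pm\le8\kappa w_\pm$, and by \eqref{res},
$$F_\pm:=G_tw_\pm\le Cw_\pm.$$

Let $F_{\pm,n}=G_t(\min(w_\pm,n\phi))+1/n$, so that $F_{\pm,n}\to F_\pm$ pointwise. Lemma \ref{cacc} and Fatou's lemma give $\int(w_\pm/F_\pm)\chi^2\le2\En_t(\chi)$. In particular $F_\pm>0$, and we may define
$$\beta_t=\tfrac12\log(F_+/F_-).$$
If $b$ is bounded, then $|\beta_t|\le\|b\|_\infty$ because $w_+/w_-=e^{2b}$. Moreover,
$$e^{\pm2(b-\beta_t)}=\frac{w_\pm}{F_\pm}\cdot\frac{F_\mp}{w_\mp}\le C\frac{w_\pm}{F_\pm},$$
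which bounds the integral in the statement.

Next, the function $\beta^n=\frac12\log(nF_{+,n})-\frac12\log(nF_{-,n})$ belongs to $\F$, and therefore $\chi\zeta(\beta^n-i)\in\F$. At each point at most four of the numbers $\zeta(\beta^n-i)$ are nonzero. By Lemma \ref{cacc},
$$\sum_i\En_t\big(\chi\zeta(\beta^n-i)\big)\le C\En_t(\chi)+Ct^2\int|\nabla\beta^n|^2\chi^2\le C\En_t(\chi).$$
By dominated convergence, $\chi\zeta(\beta^n-i)\to\chi\zeta(\beta_t-i)$ in $L^2$. The closed form $\En_t$, extended by $+\infty$ outside $\F$, is lower semicontinuous on $L^2$. The lemma follows.
\end{proof}

The next lemma is needed only for Theorem \ref{decomp}.

\begin{Lemma}\label{omega}
Let $\|b\|_P\le1$ and $\omega_s(x)=P_s(|b-b(x)|^3)(x)$. Then $\int\omega_s\chi^2\le C\En_s(\chi)$ for all $s>0$ and $\chi\in\F\cap L^\infty$.
\end{Lemma}

\begin{proof}
For every constant $c$ we have $\omega_s\le4P_s|b-c|^3+4|b-c|^3$. If $0<r\le s$, then $P_{r+s}\le(2s/r)P_r$ by \eqref{J}. Hence $P_r\omega_s\le C(s/r)P_r|b-c|^3$. Taking the infimum over rational $c$, we get $P_r\omega_s\le Cs/r$, and so $G_s\omega_s\le C$ by \eqref{res}. It remains to apply Lemma \ref{cacc}, with $t=s$ and $\eta=1$, to a sequence of nonnegative $L^2$ functions increasing to $\omega_s$.
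\end{proof}

\subsection{The adapted decomposition}

\begin{proof}[\bf Proof of Lemma \ref{key}]
Write $\sigma=\sigma(u)$.

{\sl Step 1: the pieces.} Let $\zeta(s)=(1-|s|)_+$ and $\tilde\zeta(s)=\min(1,(2-|s|)_+)$. Then $\sum_{i\in\mathbb Z}\zeta(s-i)=1$, and $\tilde\zeta=1$ on the support of $\zeta$. For $j\in\mathbb Z$, set
$$v_j=u\,\zeta(\log_2|u|-j),\qquad\theta_j=\tilde\zeta(\log_2|u|-j),$$
both being zero where $u=0$. These are bounded Lipschitz functions of $u$, and they vanish outside $E_j=\{2^{j-2}<|u|<2^{j+2}\}$. By the chain rule,
\begin{equation}\label{levels}
\sum_j\big(\En_{2^j}(\theta_j)+\En_{2^j}(2^{-j}v_j)\big)\le C\sum_j\int_{E_j}(1+|Du|^2)\le C\sigma.
\end{equation}

For $\alpha=(j,i)\in\mathbb Z^2$, define
$$t_\alpha=2^j,\quad c_\alpha=i,\quad u_\alpha=v_j\,\zeta(\beta_{2^j}-i),\quad\chi_\alpha=\theta_j\,\tilde\zeta(\beta_{2^j}-i),$$
and discard the indices with $u_\alpha=0$. Put $Q_\alpha=\{u_\alpha\ne0\}$ and $S_\alpha=\{\chi_\alpha>1/2\}$. Then
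$$|u_\alpha|\le2t_\alpha\one_{Q_\alpha},\qquad\chi_\alpha=1\text{ on }Q_\alpha,\qquad\sum_\alpha\one_{S_\alpha}\le9.$$
On $S_\alpha$ we have $\theta_j>1/2$ and $|\beta_{2^j}-c_\alpha|<2$. Apply Lemma \ref{beta} with $t=2^j$ to $\chi=\theta_j$ and to $\chi=2^{-j}v_j$. Together with \eqref{levels}, this gives
\begin{equation}\label{pack}
\sum_\alpha\Big(\|Du_\alpha\|_2^2+\En_{t_\alpha}(\chi_\alpha)+\int_{S_\alpha}e^{2|b-c_\alpha|}\Big)\le C\sigma.
\end{equation}
Pointwise, $u=\sum u_\alpha$ and $|u|=\sum|u_\alpha|$. Both $u_\alpha$ and $Du_\alpha$ vanish outside $S_\alpha$, so bounded overlap and \eqref{pack} give the unconditional convergence in $\F$. If $b$ is bounded, then $|c_\alpha|\le\|b\|_\infty+1$. This proves i).

By H\"older's inequality, first in $\alpha$ and then on $M$, the set of points $(1/q,\varepsilon)$ for which \eqref{keyq} holds is convex. For ii) it therefore suffices to treat
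\begin{equation}\label{three}
(q,\varepsilon)=(1,0),\quad(6/5,1/3),\quad(2,0).
\end{equation}
By \eqref{class},
$$|TAu_\alpha|\le X_\alpha+\tau_\alpha,\qquad X_\alpha=\one_{S_\alpha}|TAu_\alpha|,\quad\tau_\alpha=\one_{S_\alpha^c}\J|u_\alpha|.$$

{\sl Step 2: the local terms.} In each case of \eqref{three}, Young's inequality gives
$$\big(e^{\varepsilon|b-c_\alpha|}X_\alpha\big)^q\le X_\alpha^2+\one_{S_\alpha}e^{|b-c_\alpha|}.$$
A multiple of the right-hand side also bounds $(1+|b-c_\alpha|)X_\alpha$. Since $\|X_\alpha\|_2\le\|Du_\alpha\|_2$, bounded overlap and \eqref{pack} show that the terms $X_\alpha$ contribute at most $C\sigma$ to ii) and to iii).

{\sl Step 3: the tails in $L^2$.} For a finite set $\mathcal I$ of indices, \eqref{zero} gives
$$\sum_{\alpha\in\mathcal I}\tau_\alpha=-A\Big(\sum_{\alpha\in\mathcal I}|u_\alpha|\Big)+\sum_{\alpha\in\mathcal I}\one_{S_\alpha}A|u_\alpha|.$$
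By bounded overlap and the identity $\|Av\|_2=\|Dv\|_2$, the squared $L^2$ norm of each term on the right is at most $9\sum_\alpha\|Du_\alpha\|_2^2\le C\sigma$. This settles the case $(2,0)$.

{\sl Step 4: the tails, scale by scale.} Write $\tau_\alpha=\sum_{n\ge0}\tau_\alpha^n$, where $\tau_\alpha^n$ is obtained by restricting the integral in \eqref{J} to $r\ge t_\alpha^2$ if $n=0$, and to $4^{-n}t_\alpha^2\le r<4^{1-n}t_\alpha^2$ if $n\ge1$. By \eqref{sub} and $|u_\alpha|\le2t_\alpha\one_{Q_\alpha}$,
\begin{equation}\label{taun}
\tau_\alpha^n\le C2^nP_{2^{-n}t_\alpha}\one_{Q_\alpha}.
\end{equation}
In particular $\|\tau_\alpha^0\|_1\le C\mu(Q_\alpha)$.

Let $p_r$ be the kernel of $e^{-rL}$. As $\chi_\alpha=1$ on $Q_\alpha$ and $\chi_\alpha\le1/2$ on $S_\alpha^c$,
\begin{align*}
\int_{S_\alpha^c}e^{-rL}\one_{Q_\alpha}&\le2\iint(\chi_\alpha(x)-\chi_\alpha(y))^2p_r(x,y)\,d\mu(x)d\mu(y)\\
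&\le4\langle\chi_\alpha-e^{-rL}\chi_\alpha,\chi_\alpha\rangle\le4r\|D\chi_\alpha\|_2^2.
\end{align*}
Hence $\|\tau_\alpha^n\|_1\le C2^{-n}t_\alpha^2\|D\chi_\alpha\|_2^2$ for $n\ge1$. By \eqref{pack},
\begin{equation}\label{tail1}
\sum_\alpha\|\tau_\alpha^n\|_1\le C2^{-n}\sigma\qquad(n\ge0).
\end{equation}
This settles the case $(1,0)$.

Next, for $0\le\psi\in L^2$, $s>0$ and $c\in\R$, we have
$$P_s(e^{|b-c|}\psi)\le e^{|b-c|}(\M_b\psi+\M_{-b}\psi).$$
So \eqref{taun} and the symmetry of $P_s$ give
$$\int\psi\sum_\alpha e^{|b-c_\alpha|}\tau_\alpha^n\le C2^n\int(\M_b\psi+\M_{-b}\psi)\sum_\alpha\one_{Q_\alpha}e^{|b-c_\alpha|}.$$
By duality, bounded overlap and \eqref{pack},
\begin{equation}\label{tail2}
\Big\|\sum_\alpha e^{|b-c_\alpha|}\tau_\alpha^n\Big\|_2\le C2^n\sigma^{1/2}.
\end{equation}
From \eqref{tail1}, \eqref{tail2} and H\"older's inequality,
$$\Big\|\sum_\alpha e^{|b-c_\alpha|/3}\tau_\alpha^n\Big\|_{6/5}\le C(2^n\sigma^{1/2})^{1/3}(2^{-n}\sigma)^{2/3}=C2^{-n/3}\sigma^{5/6}.$$
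Summing over $n$ settles the case $(6/5,1/3)$ and proves ii).

{\sl Step 5: the tails when $\|b\|_P\le1$.} We have $P_s(|b-c|^3)\le4\omega_s+4|b-c|^3$, and for fixed $j$ we have $\sum_i\one_{Q_{(j,i)}}\le2\theta_j^2$. Use \eqref{taun} and \eqref{pack}, and then Lemma \ref{omega} and \eqref{levels}, noting that $\En_s$ increases with $s$. This yields
$$\sum_\alpha\int|b-c_\alpha|^3\tau_\alpha^n\le C2^n\Big(\sigma+\sum_j\int\omega_{2^{j-n}}\theta_j^2\Big)\le C2^n\sigma.$$
By \eqref{tail1} and H\"older's inequality, $\sum_\alpha\int|b-c_\alpha|\tau_\alpha^n\le C2^{-n/3}\sigma$. Summing over $n$ proves iii).
\end{proof}

\section{Some applications}

We now exhibit large subspaces of $BMO(L)$, and compare $H^1(L)$ with the Hardy space used in \cite{Ky}. In the proofs of Propositions \ref{heat} and \ref{form} we may assume that $b$ is bounded. Indeed, truncation preserves the hypotheses, and bounds for $\M_{\pm b_n}$ pass to the limit by Fatou's lemma.

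\subsection{Heat semigroup $BMO$ and dimension-free estimates}

Assume that $M$ is stochastically complete, that is, $e^{t\Delta}1=1$. In the spirit of \cite{SV}, put
$$\|b\|_{\rm heat}^2=\sup_{x\in M,\,t>0}\big(e^{t\Delta}(b^2)(x)-(e^{t\Delta}b(x))^2\big).$$

\begin{Proposition}\label{heat}
For every $V\ge0$ we have $\|b\|_*\le C\|b\|_{\rm heat}$, with an absolute constant $C$.
\end{Proposition}

\begin{proof}
We combine Rota's argument (see \cite{St}) with the weighted Doob inequality (see \cite{Ka}). Assume $\|b\|_{\rm heat}\le1/32$, and fix $S>0$. Let $(X_s)_{s\le S}$ be the diffusion generated by $\Delta$, started at some point, and let $\mathbb E_s$ be the conditional expectation at time $s$.

The continuous martingale $B_s=e^{(S-s)\Delta}b(X_s)$ has $BMO$ norm at most $1/32$. The John--Nirenberg inequality \cite[Theorem 2.1]{Ka} states that $\mathbb E_se^{|U_S-U_s|}\le(1-4\|U\|_{BMO})^{-1}$ for a continuous martingale $U$ with $\|U\|_{BMO}<1/4$. Thus $\mathbb E_se^{4|B_S-B_s|}\le2$. With $W=e^{2b(X_S)}$ and $Y=|f|(X_S)$, it follows that
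$$\mathbb E_sY\le\big(\mathbb E_s(Y^{3/2}W)\big)^{2/3}\big(\mathbb E_sW^{-2}\big)^{1/3}\le2\Big(\frac{\mathbb E_s(Y^{3/2}W)}{\mathbb E_sW}\Big)^{2/3}.$$
Let $Y^*=\sup_s\mathbb E_sY$. Doob's inequality in $L^{4/3}(W\,d\mathbb P)$ gives $\mathbb E(W(Y^*)^2)\le C\,\mathbb E(WY^2)$.

Integrate over the starting point with respect to $\mu$. The process is then stationary and reversible, so for $s\le S$,
$$e^{2s\Delta}|f|(X_S)=\mathbb E(\mathbb E_{S-s}Y\mid X_S)\le\mathbb E(Y^*\mid X_S).$$
Apply Jensen's inequality and let $S\to\infty$. As $\M f\le\sup_se^{s\Delta}|f|$, we obtain $\|e^b\M f\|_2\le C\|e^bf\|_2$. The same holds for $-b$, and Remark \ref{trunc} concludes the proof.
\end{proof}

On $\R^d$, $\|b\|_{\rm heat}$ is the largest standard deviation of $b$ with respect to an isotropic Gaussian measure. For each fixed $d$ it is equivalent to the usual $BMO$ norm.

\begin{Corollary}\label{dimfree}
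Let $R=\nabla(-\Delta+V)^{-1/2}$ on $\R^d$, where $0\le V\in L^1_{\rm loc}$ (possibly $V=0$), and let $\|b\|_{\rm heat}\le1$. For bounded compactly supported $f$ and $\lambda>0$,
$$|\{|R_b^mf|>\lambda\}|\le C_m\int_{\R^d}\frac{|f|}\lambda\log^m\Big(e+\frac{|f|}\lambda\Big)dx,$$
where $C_m$ is independent of $d$ and $V$.
\end{Corollary}

\subsection{Symbols with form-bounded gradient}

\begin{Proposition}\label{form}
Let $b$ be locally Lipschitz, and suppose that $\int|\nabla b|^2\chi^2\le\|D\chi\|_2^2$ for all $\chi\in C_c^\infty(M)$. Then $\|b\|_*\le C$, with an absolute constant $C$.
\end{Proposition}

\begin{proof}
The hypothesis extends to $\chi\in\F$, and multiplication by $e^{\pm b}$ preserves $\F$. As in Davies' method \cite{Da}, for $v=e^{-sL}h$ we compute
$$\frac12\frac d{ds}\|e^bv\|_2^2=-\|D(e^bv)\|_2^2+\int|\nabla b|^2(e^bv)^2\le0.$$
So $e^be^{-sL}e^{-b}$ is a semigroup of positive contractions of $L^2$. For any positive contraction $U$ of $L^2$, Akcoglu's theorem \cite{Ak} gives $\|\sup_n\frac1n\sum_{k<n}U^k|f|\|_2\le2\|f\|_2$. Riemann sums give the same bound for the continuous averages of the semigroup. By \eqref{erg}, $\|\M_b\|_{L^2\to L^2}\le C$, and likewise for $-b$.
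\end{proof}

If the spectrum of $L$ lies in $[\lambda_0,\infty)$ with $\lambda_0>0$, we get $\|b\|_*\le C\lambda_0^{-1/2}\|\nabla b\|_\infty$. For example, Theorem \ref{main} applies to the distance function on a hyperbolic space.

The proposition also covers the spaces $BMO_{L,\theta}(\R^d)$ of \cite{BHS1,Ky}. Let $d\ge3$, $0\ne V\in RH_{d/2}$, and let $\rho$ be Shen's critical radius. A function $b\in BMO_{L,\theta}$ has bounded mean oscillation on the balls $B(x,r)$ with $r\lesssim\rho(x)$. Take the usual partition of unity $(\psi_k)$ attached to a covering by critical balls $B_k$ (see \cite[Section 6]{Ky}), and put $\beta=\sum_kb_{B_k}\psi_k$. Then $|\nabla\beta|\lesssim1/\rho$, and $|b-\beta|$ has bounded averages on critical balls, so $b-\beta\in BMO(\R^d)$. Moreover $\int\rho^{-2}\chi^2\lesssim\|D\chi\|_2^2$ by \cite[Lemma 1.9]{Sh}. Propositions \ref{heat} and \ref{form} give $b\in BMO(L)$.

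\subsection{The Hardy space $H^1_L(\R^d)$}

In this subsection the constants may depend on $d$. Let $H^1_L(\R^d)$ be the Hardy space defined by the norm $\|\sup_t|e^{-tL}f|\|_1$.

\begin{Proposition}\label{hardy}
For every $0\le V\in L^1_{\rm loc}(\R^d)$, the space $H^1_L(\R^d)$ embeds continuously in $H^1(L)$.
\end{Proposition}

\begin{proof}
By \cite[Chapters 7 and 8]{HLMMY}, every $f\in H^1_L$ is a series, with $\ell^1$ coefficients of norm at most $C\|f\|_{H^1_L}$, of functions $a=Lw$ of the following kind. Both $w$ and $a$ are supported in a ball $B$ of radius $r$, and $\|a\|_2$ and $r^{-2}\|w\|_2$ are at most $|B|^{-1/2}$. It suffices to show that $\|a\|_{H^1(L)}\le C$.

Put $v=Aw\in\F$. Then $a=Av$, $\|Dv\|_2\le|B|^{-1/2}$ and $\|v\|_2\le r|B|^{-1/2}$. Let $(\eta_k)_{k\ge0}$ be a smooth partition of unity with $|\nabla\eta_k|\le C/(2^kr)$, such that $\eta_0$ is supported in $4B$ and $\eta_k$ in $2^{k+2}B\setminus2^kB$ for $k\ge1$. Then $v=\sum_k\eta_kv$ in $\F$, and $A(\eta_0v)$ is a bounded multiple of an atom.

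Let $k\ge1$ and $s=2^kr$. The kernel of $\J$ is at most $C|x-y|^{-d-1}$. By \eqref{zero}, $|v|\le Cr^2s^{-d-1}$ on the support of $\eta_k$. By \eqref{zero} again, $|A(\eta_k^2v)|\le Cr^2s^{-d-2}$ on $B$. Therefore
$$\|D(\eta_kv)\|_2^2=\langle a,A(\eta_k^2v)\rangle+\int|\nabla\eta_k|^2v^2\le C4^{-k}s^{-d}.$$
So $A(\eta_kv)$ is $C2^{-k}$ times an atom, and we may sum over $k$.
\end{proof}

For $b\in BMO(\R^d)$ we have $\|b\|_*+\|b\|_P\le C\|b\|_{BMO}$. This follows from Proposition \ref{heat}, the John--Nirenberg inequality, and the domination of $P_t$ by the classical Poisson semigroup. Theorem \ref{decomp} thus contains the Euclidean weak type $(H^1_L,L^1)$ bound for $[b,\nabla L^{-1/2}]$, $b\in BMO(\R^d)$, known from \cite{LP,Ky,BD}.

\end{document}
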